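\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{example}{\par\medskip\textbf{Example.}}{\par\medskip}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand\S{{\mathcal S}}
\def\mn{\mbox{-}}
\def\B{{\mathbf B}}
\def\F{{\mathcal F}}

\title{The asymptotic classification of generalized patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha_n(\sigma)$ be the number of permutations of length $n$ that avoid a generalized (vincular) pattern $\sigma$. We prove that $\alpha_n(\sigma)^{1/n}$ is asymptotic to a constant, to $n/(e\ln n)$, to $2n/(e\ln n)$, or to $wn/e$ with $1/3\le w<1$, and we give a simple rule that reads the case from $\sigma$.

In particular, the Stanley--Wilf bound holds if and only if $\sigma$ requires no adjacency, except possibly one between its smallest and largest letters. We also show that $w$ depends only on the blocks of $\sigma$ with at least two letters, and that $w=1/\ln4$ for the pattern $12\mn34$.
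\end{abstract}

\section{Introduction}

By the theorem of Marcus and Tardos~\cite{MT}, formerly the Stanley--Wilf conjecture, only exponentially many permutations avoid a given classical pattern. This fails for the generalized patterns of Babson and Steingr\'{\i}msson~\cite{BS}, in which some letters must occupy adjacent positions. Write $\alpha_n(\sigma)$ for the number of permutations of length $n$ avoiding $\sigma$. Claesson~\cite{C} showed that $\alpha_n(1\mn23)$ is the $n$-th Bell number. Elizalde~\cite{E} proved that $(\alpha_n(\sigma)/n!)^{1/n}$ has a positive limit when $\sigma$ is a consecutive pattern of length at least $3$, and Ehrenborg, Kitaev and Perry~\cite{EKP} later found precise asymptotics in that case.

Elizalde also showed that $\alpha_n(\sigma)$ lies between $c^nn!$ and $d^nn!$, with $0<c,d<1$, whenever $\sigma$ has three letters in a row without a dash. For the remaining nonclassical patterns of length at least $4$ he obtained partial results. These suggested a wide range of behaviors, and he asked for a complete classification. Steingr\'{\i}msson~\cite[Section 8]{St} asked in particular which generalized patterns satisfy the Stanley--Wilf bound. He recorded a necessary condition due to Hardarson, and thought it likely that no nonclassical pattern of length greater than $3$ does so~\cite{St2}. However, $2\mn41\mn3$ and $2\mn14\mn3$ do, by the enumeration of Bouvel, Guerrini, Rechnitzer and Rinaldi~\cite{BGRR}. For $14\mn2\mn3$ the same enumeration is still a conjecture; see~\cite{BB} for the current state of patterns of length $4$. For $12\mn34$, Bevan, Cheon and Kitaev~\cite{BCK} showed that the limit of $(\alpha_n/n!)^{1/n}$ is at least $1/\ln4$ and conjectured equality.

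Here we classify all generalized patterns by the first-order asymptotics of $\alpha_n(\sigma)^{1/n}$. Exactly four behaviors occur:
$$\lambda,\qquad \frac{n}{e\ln n},\qquad \frac{2n}{e\ln n},\qquad \frac{wn}{e},$$
where $\lambda$ and $w$ are positive constants depending on $\sigma$. Our description of the first class shows that Hardarson's condition is sufficient, which answers Steingr\'{\i}msson's question. It also shows that no pattern has growth strictly between exponential growth and that of the Bell numbers.

Section~\ref{sec:prel} collects definitions and tools. In Section~\ref{sec:asymp} we state the classification and prove the lower bounds. The upper bounds are proved in Section~\ref{sec:exp} for the first class and in Section~\ref{sec:stag} for the second and third. Section~\ref{sec:w} studies the constant $w$ and proves the conjectured value for $12\mn34$. Section~\ref{sec:open} lists what remains open.

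\section{Preliminaries}\label{sec:prel}

\subsection{Generalized patterns}
A \emph{generalized pattern} $\sigma$ of length $k$ is a permutation of $[k]=\{1,\dots,k\}$ with dashes between some pairs of neighboring letters. The dashes divide $\sigma$ into \emph{blocks}. An \emph{occurrence} of $\sigma$ in a sequence of distinct numbers is a subsequence, order-isomorphic to $\sigma$, in which the entries corresponding to each block are adjacent. A sequence with no occurrence \emph{avoids} $\sigma$. Reversing $\sigma$ does not change $\alpha_n(\sigma)$.

A block is \emph{long} if it has at least two letters, so classical patterns are those without long blocks. A block of two letters is \emph{rising} or \emph{falling} according as it increases or decreases. Its smaller letter is its \emph{bottom} and its larger letter is its \emph{top}. We call $\sigma$ \emph{staggered} if no block has more than two letters and, in $\sigma$ or in its reversal, the letters of the long blocks come in the order
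\begin{equation}\label{eq:stag}
\text{rising bottoms}<\text{falling bottoms}<\text{rising tops}<\text{falling tops}.
\end{equation}
Some of these four groups may be empty. The condition involves neither the one-letter blocks nor the left-to-right order of the blocks.

\subsection{Known results}
\begin{theorem}[\cite{MT}]\label{th:MT}
For every classical pattern $\rho$ there is a constant $c$ such that $\alpha_n(\rho)\le c^n$ for all $n$, and every subset of $[n]^2$ with more than $cn$ points contains a copy of $\rho$, with distinct rows and distinct columns.
\end{theorem}

The Bell numbers $\B_n$ satisfy $\B_n^{1/n}\sim n/(e\ln n)$.

\begin{prop}[\cite{C}]\label{prop:C}
If $\sigma$ is one of $1\mn23$, $23\mn1$, $12\mn3$, $3\mn12$ or their reversals, then $\alpha_n(\sigma)=\B_n$.
\end{prop}

We need a multivalued Sauer--Shelah lemma (compare~\cite{DSS}). A family $\F$ of maps $Y\to[R]$ \emph{shatters} $Z\subseteq Y$ with $k$-element sets $C_y\subseteq[R]$, $y\in Z$, if every element of $\prod_{y\in Z}C_y$ is the restriction of a member of $\F$.

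\begin{lemma}\label{lem:sauer}
If every shattered set has at most $d$ elements, then $|\F|\le(2k)^{|Y|}R^{kd}$.
\end{lemma}

\begin{proof}
It suffices to show that $|\F|\le\sum(k-1)^{|Y|-|Z|}$, summed over all shattered pairs $(Z,(C_y))$. Fix $y\in Y$. Let $\F'$ consist of the restrictions of $\F$ to $Y\setminus\{y\}$, and let $\F_C$ consist of those that extend to a member of $\F$ by every value in the $k$-set $C$. Since $j\le k-1+\binom jk$ for all $j\ge0$, we have $|\F|\le(k-1)|\F'|+\sum_C|\F_C|$. Now use induction on $|Y|$.
\end{proof}

\subsection{Random sequences and traces}
Let $x=x_1\cdots x_n$ have independent uniform entries in $[0,1)$. It avoids $\sigma$ with probability $p_n(\sigma)=\alpha_n(\sigma)/n!$. As in the proof of \cite[Theorem 4.1]{E}, we have $p_{m+n}\le p_mp_n$, so Fekete's lemma gives
$$w(\sigma):=\lim_{n\to\infty}p_n(\sigma)^{1/n}=\inf_np_n(\sigma)^{1/n}<1.$$
The same applies to the avoidance of a set of patterns.

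Let $\sigma$ have length $k$. Divide $[0,1)$ into $M$ equal \emph{cells}, numbered $1,\dots,M$ from below. Divide the positions into consecutive \emph{windows} of length $\lceil\sqrt n\rceil$, the last possibly shorter. The \emph{trace} of a window is the set of words over $[M]$ obtained from the factors of $x$ of length at most $k$ inside that window, by replacing each entry with its cell. A sequence is \emph{allowed} by a trace if all its factors of length at most $k$ give words of the trace.

A trace \emph{supports} $\sigma$ if some strictly increasing map $f:[k]\to[M]$ sends every block of $\sigma$ to a word of the trace. A window is \emph{good} if its trace does not support $\sigma$.

\begin{lemma}\label{lem:trace}
Let $M\le n^{1/(3k)}$. There are $e^{o(n)}$ possible lists of traces. If $x$ avoids $\sigma$, then all but $O(n^{5/6})$ positions lie in good windows.
\end{lemma}

\begin{proof}
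There are at most $kM^k\le kn^{1/3}$ words and $O(\sqrt n)$ windows, which gives the first claim. If one map $f$ worked for $k$ windows, we would get an occurrence of $\sigma$ by reading its $i$-th block in the $i$-th of them. So at most $kM^k$ windows are not good.
\end{proof}

\section{Asymptotic enumeration}\label{sec:asymp}

\begin{theorem}\label{th:main}
Let $\sigma$ be a generalized pattern of length $k\ge3$.
\begin{enumerate}
\item If $\sigma$ is classical, or if its only long block is $1k$ or $k1$, then $\alpha_n(\sigma)^{1/n}$ has a finite limit.
\item If $\sigma$ is staggered, is not as in {\rm(i)}, and has at most one rising block and at most one falling block, then
$$\alpha_n(\sigma)^{1/n}\sim\frac{n}{e\ln n}.$$
\item If $\sigma$ is staggered and has two rising blocks or two falling blocks, then
$$\alpha_n(\sigma)^{1/n}\sim\frac{2n}{e\ln n}.$$
\item If $\sigma$ is not staggered, then $1/3\le w(\sigma)<1$ and
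$$\alpha_n(\sigma)^{1/n}\sim\frac{w(\sigma)\,n}{e}.$$
\end{enumerate}
\end{theorem}

\begin{example}
The patterns $14\mn2\mn3$ and $3\mn5\mn61\mn2\mn4$ fall under (i), and $1\mn23\mn4$ falls under (ii). Among the $24$ patterns of the form $ab\mn cd$, case (ii) contains $13\mn42$, $42\mn13$ and their reversals. Case (iii) contains $13\mn24$, $24\mn13$, $14\mn23$, $23\mn14$ and their reversals. The other twelve, including $12\mn34$ and $14\mn32$, fall under (iv).
\end{example}

We now prove (iv) and the lower bounds in (ii) and (iii). Part (i) is the subject of Section~\ref{sec:exp}, and the upper bounds in (ii) and (iii) follow from Proposition~\ref{prop:stag} and Stirling's formula.

\begin{proof}[Proof of {\rm(iv)}]
Consider three families of sequences. In the first, the entries lie alternately in the lower and the upper half of $[0,1)$. In the second, they lie periodically in the lower, middle and upper third. In the third, they lie periodically in the upper, middle and lower third. Each family has probability at least $3^{-n}$. So it suffices to show that if $\sigma$ occurs in some member of each family, then $\sigma$ is staggered.

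Three adjacent entries reduce to $123$, $231$ or $312$ in the second family, and to one of the other three permutations in the third. Hence no block has more than two letters. The first family shows that every bottom is smaller than every top.

Write rising blocks as $ab$ and falling blocks as $dc$. In the second family every descent goes from the upper third to the lower third, and every ascent has an end in the middle third. So each rising block satisfies either $b<d$ for all falling blocks, or $a>c$ for all falling blocks. Likewise, by the third family, each falling block satisfies either $c>a$ for all rising blocks, or $d<b$ for all rising blocks.

It follows that a rising and a falling block are never nested: either $a<c$ and $b<d$, or $a>c$ and $b>d$. It also follows that the alternative does not change when either block is replaced by another of its kind. Thus \eqref{eq:stag} holds in $\sigma$ or in its reversal.
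\end{proof}

\begin{proof}[Proof of the lower bound in {\rm(ii)}]
This is Hardarson's observation \cite[Section 8]{St}. Some two-letter block is different from $1k$ and $k1$, so another letter lies below its bottom or above its top. These three letters form one of the patterns in Proposition~\ref{prop:C}. Therefore $\alpha_n(\sigma)\ge\B_n$.
\end{proof}

The exponent $3/2$ in the next proof is the one known for three-dimensional pattern-avoiding permutations~\cite{CK2} and for comparable pairs in the weak order~\cite{BCH}.

\begin{proof}[Proof of the lower bound in {\rm(iii)}]
We may assume that $\sigma$ has two rising blocks. They form one of $13\mn24$, $24\mn13$, $14\mn23$, $23\mn14$, and it is enough to avoid that pattern. Let $h=\lfloor\sqrt{2n/\ln n}\rfloor$ and $m=h^2$. Consider the permutations
$$u_0\,a_1b_1\,u_1\,a_2b_2\,u_2\cdots a_mb_m\,u_m,$$
where the $a_i$ are the $m$ smallest values, the $b_i$ are the $m$ largest, and the $u_i$ are possibly empty decreasing words. There are $(m+1)^{n-2m}$ choices for the $u_i$, and the only ascents are the pairs $a_ib_i$. Complementing the $a_i$ or the $b_i$ among themselves permutes the four patterns, so it suffices to treat $13\mn24$.

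Label the ascents by the pairs $(y,z)\in[h]^2$. Order their positions by increasing $y$, their bottoms by increasing $z$, and their tops by decreasing $y+z$, breaking ties arbitrarily. If $i<j$ and $a_i<a_j$, then the $j$-th ascent has the larger value of $y+z$, so $b_i>b_j$. Thus $13\mn24$ is avoided.

The label of the $i$-th ascent can be recovered from $i$ and $a_i$, so different ways of breaking ties give different permutations. There are at least $h!^{2h}\,m!/(2h)^m=m^{3m/2}e^{-O(m)}$ such ways. Hence
$$\alpha_n(\sigma)\ge m^{n-m/2}e^{-O(m)}=m^ne^{-n+o(n)}.\qedhere$$
\end{proof}

\section{Patterns whose only long block is $k1$}\label{sec:exp}

For classical patterns, Theorem~\ref{th:main}(i) is due to Marcus and Tardos~\cite{MT} and Arratia~\cite{A}. By reversal, it remains to treat a pattern $\sigma$ whose only long block is $k1$. In this section $\pi\in\S_n$ avoids $\sigma$, and implied constants depend only on $k$.

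As in the arguments of Klazar~\cite{K} and Marcus and Tardos, we describe $\pi$ at finer and finer resolutions. A fixed grid will not do, since $\pi$ may contain every short classical pattern. We use instead a partition that is adapted to $\pi$.

Let $m$ be a power of $2$. The \emph{$m$-strips} are the intervals of values $(jm,(j+1)m]$. An \emph{$m$-box} is a nonempty set of positions of the form $\{t\in J:\pi_t\in I\}$, where $J$ is an interval and $I$ is a union of consecutive $m$-strips. A set of positions \emph{meets} a set of values if it contains some $t$ with $\pi_t$ in that set. For each strip that a box meets, the positions of the box with values in that strip form a \emph{piece}.

A \emph{descent of a box} is a pair $s<t$ of consecutive elements of the box with $\pi_s>\pi_t$. It \emph{crosses} the heights, and \emph{passes over} the intervals, that lie strictly between $\pi_t$ and $\pi_s$. We use the avoidance of $\sigma$ only through the next lemma.

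\begin{lemma}\label{lem:desc}
Suppose that a descent $(s,t)$ of a box passes over $k$ disjoint intervals. Then there are no sets of positions
$$P_1<\dots<P_k<s<t<P_{k+1}<\dots<P_{2k}$$
each of which meets all $k$ intervals.
\end{lemma}

\begin{proof}
No position strictly between $s$ and $t$ has its value in $[\pi_t,\pi_s]$. So $\pi_u\ge\pi_s$ and $\pi_{u+1}\le\pi_t$ for some $u$ with $s\le u<t$. Use $\pi_u\pi_{u+1}$ as the block $k1$. Given such sets, we could take each other letter $j$ of $\sigma$ from the $j$-th lowest interval and the appropriate $P_i$, and obtain an occurrence.
\end{proof}

A \emph{break} of a partition of the positions is a $t$ such that $t$ and $t+1$ lie in different classes. If we cut a box in two at a height crossed by $j$ of its descents, we create at most $2j+1$ breaks.

Put $\delta=1/(100k)$. An \emph{$m$-system} for $\pi$ is a partition of $[n]$ into $m$-boxes of at most $m$ elements each, with at most $nm^{-1/4}$ pieces in total and at most $nm^{-\delta}$ breaks. Given $m$, set
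$$b=\Big\lfloor\frac{\log_2m}{10k}\Big\rfloor,\qquad B=2^b,\qquad m'=m/B,\qquad r=B^{1/8}.$$

\begin{lemma}\label{lem:refine}
There is a constant $m_*$ with the following property. If $m_*\le m\le2n$ and $\pi$ has an $m$-system, then it has an $m'$-system in which every box is contained in an old box or has all its values in one $m$-strip.
\end{lemma}

\begin{proof}
Let $N\le nm^{-1/4}$ be the number of old pieces. We refer to the $m'$-strips as substrips.

\smallskip\noindent\emph{Step 1: refining the strips.}
Fix an $m$-strip $D$. Its pieces are ordered from left to right. Moreover, each box with a piece in $D$ lies entirely after the earlier pieces of $D$ and entirely before the later ones. For each set of $k$ substrips of $D$, mark the first $k$ and the last $k$ pieces that meet all of them. At most $2kB^k$ pieces are marked, and the others form at most $2kB^k+1$ maximal runs.

Let $E$ be a run in which some piece meets at least $k$ substrips, and let $|E|$ be its number of positions. Consider the descents of the boxes that have a piece in $E$. If a piece of $E$ meets $k$ given substrips, then so do $k$ marked pieces before $E$ and $k$ marked pieces after $E$. By Lemma~\ref{lem:desc}, none of our descents passes over those $k$ substrips. In particular, none passes over $D$. So those that cross a boundary between two substrips of $D$ have an end in $E$, and there are at most $2|E|$ of them.

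Call such a boundary \emph{cheap} if at most $|E|/r$ of these descents cross it. Suppose that a piece of $E$ meets $j$ substrips with no cheap boundary between them. Choose $j-1$ boundaries that separate these substrips. Each descent crosses at most $k$ of them, so $(j-1)|E|/r\le2k|E|$, that is, $j\le2kr+1$.

If there are cheap boundaries, cut every box that has a piece in $E$ at the lowest and at the highest of them. Then merge all the portions lying between these two boundaries. Their union, if nonempty, is an $m'$-box with values in $D$, so it has at most $m$ elements and at most $B$ pieces.

Do this for all strips and all such runs. We obtain a partition into $m'$-boxes of at most $m$ elements, with at most $4n/r+2N$ additional breaks. Outside the merged boxes, an unmarked old piece gives at most $4kr+2$ new pieces, and a marked one gives at most $B$. There are at most $2n/m$ strips, so the number of new pieces is
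$$N_1=O\big(rN+B^{k+1}n/m\big)=O\big(rnm^{-1/4}\big).$$

\smallskip\noindent\emph{Step 2: shrinking the boxes.}
From now on, pieces are taken with respect to substrips. Divide each box $X$ produced by Step 1 into $B$ consecutive, possibly empty \emph{parts} of at most $m'$ positions. We subdivide $X$ in $b$ rounds. Call a box \emph{heavy} if it has more than $m'$ elements. After $i$ rounds, every heavy box $Y\subseteq X$ will consist of all positions in one dyadic group of $2^{b-i}$ parts whose values lie in some interval. Hence no heavy box remains at the end.

In each round we treat every heavy $Y$ as follows. Call a piece of $Y$ \emph{cheap} if at most $\sqrt m$ descents of $Y$ cross the upper boundary of its substrip. Cut $Y$ at the upper boundary of every $\lceil r\sqrt m\rceil$-th cheap piece, counted from below. Then split each resulting heavy box according to the two halves of its group. The cuts create at most $3n/r$ breaks per round, and no new pieces. There are at most $n/m'$ splits per round, each creating at most one break.

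A split at most doubles each piece of the box being split, so we count those pieces. Call a piece of $Y$ \emph{inner} if its substrip is met by at least $k$ parts of $X$ before the group of $Y$, and by at least $k$ parts after it.

Each piece of $X$ gives at most one piece per group, and hence at most $2k$ pieces that are not inner. This accounts for at most $2kN_1$ pieces.

To each inner piece associate $k$ earlier and $k$ later parts that meet its substrip. There are at most $B^{2k}$ possibilities. By Lemma~\ref{lem:desc}, a descent of $Y$ passes over the substrips of at most $(k-1)B^{2k}$ inner pieces, so it crosses the upper boundaries of at most $kB^{2k}$ of them. Thus $Y$ has at most $kB^{2k}|Y|/\sqrt m$ inner pieces that are not cheap.

Finally, each box being split has at most $\lceil r\sqrt m\rceil$ cheap pieces. Since $rB\le B^{2k}\le m^{1/5}$, the number of pieces created in a round is at most
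$$2kN_1+kB^{2k}n/\sqrt m+2rBn/\sqrt m=O\big(rnm^{-1/4}\big).$$

\smallskip
At the end there are $O(brnm^{-1/4})$ pieces. Since $r\ge\frac12m^{1/(80k)}$, the number of breaks is at most $nm^{-\delta}+O(bn/r+N+bn/m')=O(nm^{-\delta})$. For large $m$ these quantities are at most $B^{1/4}nm^{-1/4}$ and $B^\delta nm^{-\delta}$ respectively, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}{\rm(i)}]
The \emph{record} of a system consists of its partition of $[n]$, together with the set of strips met by each box. We bound the number of records that can follow a given one in Lemma~\ref{lem:refine}, as $\pi$ varies. Put $a=n/(m')^{\delta}\ge1$.

The set of breaks can be chosen in $\exp(O(a\ln m))$ ways. Name each new box by an old box containing it, or an old strip containing its values, together with a distinguishing number in $[m]$. For each of the at most $a+1$ intervals between breaks, the old record tells us the old box of its first position, and this box meets at most $m$ strips. So there are at most $(m+1)m$ choices for the name of the new box containing the interval. Once the names are known, the substrips met by each new box belong to a known list of length at most $mB$. There are at most $a$ pieces, so these substrips can be specified in at most $(2mB)^a$ ways. In total there are $\exp(O(a\ln m))\le\exp(O(nm^{-\delta/2}))$ possibilities.

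Let $n\ge2$ and start with the least power of two $m\ge n$, for which the single box $[n]$ is an $m$-system. Apply Lemma~\ref{lem:refine} until $m<m_*$. The values of $m$ are distinct powers of $2$, so the sum of the terms $m^{-\delta/2}$ is bounded, and there are $e^{O(n)}$ possible final records. A final record leaves at most $m_*^2$ possibilities for each $\pi_t$. Hence $\alpha_n(\sigma)\le e^{O(n)}$.

For the existence of the limit we follow~\cite{A}. The largest letter of $\sigma$ precedes the smallest, so an occurrence of $\sigma$ in a direct sum of two permutations lies in one summand. Thus $\alpha_{m+n}(\sigma)\ge\alpha_m(\sigma)\alpha_n(\sigma)$, and Fekete's lemma applies.
\end{proof}

\section{Staggered patterns}\label{sec:stag}

Let $\sigma$ be staggered. Put $\kappa=2$ if $\sigma$ has two rising or two falling blocks, and $\kappa=1$ otherwise.

\begin{prop}\label{prop:stag}
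We have $p_n(\sigma)^{1/n}\le(\kappa+o(1))/\ln n$.
\end{prop}

We may assume that \eqref{eq:stag} holds in $\sigma$ itself. Inserting letters in a pattern, without destroying any adjacency, can only increase $p_n$. By appending blocks if necessary, we may therefore assume that $\sigma$ has both a rising and a falling block. This does not change $\kappa$.

Divide the range of values into four intervals, one for each group in \eqref{eq:stag}. Complete each one-letter block in the first or third interval to a rising block, and each one in the second or fourth to a falling block, in a way that preserves \eqref{eq:stag}. This gives a pattern $\hat\sigma$ all of whose blocks have two letters, and which is avoided by every sequence that avoids $\sigma$. If $\kappa=2$, we replace $\sigma$ by $\hat\sigma$.

In this section $k$ is the length of $\hat\sigma$, and good windows are defined with respect to $\hat\sigma$. Let $\rho_1$ and $\rho_2$ be the classical patterns formed by the points (bottom, top) of the rising and of the falling blocks of $\hat\sigma$, respectively.

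\subsection{Crossings}
A \emph{step} is an ordered pair of distinct numbers, and the steps of a sequence are its pairs of adjacent entries. An ascent $a\to b$ and a descent $d\to c$ form a \emph{crossing} if $a\le c<b\le d$.

\begin{lemma}\label{lem:acyclic}
A digraph on a finite set of reals with no crossing has at most one Hamiltonian path.
\end{lemma}

\begin{proof}
Suppose that there is a directed cycle. Let $a$ be its minimum and let $a\to b$ be the next step. The first subsequent step $d\to c$ with $c<b$ satisfies $a\le c<b\le d$. So the digraph is acyclic, and an acyclic digraph has at most one Hamiltonian path.
\end{proof}

\begin{lemma}\label{lem:close}
Let $M=S^2$. For each trace that does not support $\hat\sigma$, there is a symmetric relation on $[0,1)$, called \emph{closeness}, with the following properties. Two independent uniform points are close with probability $O(1/S)$. On a set with no two distinct close points, the steps allowed by the trace have no crossing.
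\end{lemma}

\begin{proof}
Represent the increasing two-letter words $AB$ of the trace by red points $(A,B)$, and the decreasing words $DC$ by blue points $(C,D)$. Divide $[M]^2$ into $M$ squares of side $S$. A red point is \emph{exceptional} if its square has no red copy of $\rho_1$ strictly below it in both coordinates. A blue point is exceptional if its square has no blue copy of $\rho_2$ strictly above it in both coordinates.

In each square, the exceptional red points avoid the direct sum $\rho_1\oplus1$, and the exceptional blue points avoid $1\oplus\rho_2$. By Theorem~\ref{th:MT} there are $O(S^3)$ exceptional points in all. Call two numbers close if their cells differ by less than $2S$, or form an exceptional point in some order. This has probability $O(1/S)$.

A crossing on pairwise non-close points gives a red point $(A,B)$ and a blue point $(C,D)$, neither exceptional, with $A\le C$, $B\le D$ and $B-C\ge2S$. The associated copies of $\rho_1$ and $\rho_2$ have rising bottoms below $A$, falling bottoms in $(C,C+S)$, rising tops in $(B-S,B)$ and falling tops above $D$. So the trace supports $\hat\sigma$, a contradiction.
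\end{proof}

\subsection{Sequences of crossings}
A crossing formed by two steps of a sequence has one of three \emph{shapes}: its four entries are distinct, or $a=c$ and $b<d$, or $a<c$ and $b=d$. In the last two cases we speak of the \emph{shared} entry. From now on we consider only these shapes.

A sequence of crossings \emph{contains} $\sigma$ if we can assign distinct crossings to the blocks of $\sigma$, in order, so as to obtain a word order-isomorphic to $\sigma$. Here we read the ascent of the crossing for a rising block, the descent for a falling block, and any one entry for a one-letter block. If $x$ avoids $\sigma$, then so does any sequence of crossings taken from successive disjoint factors of $x$.

Let $v_1<v_2<\cdots$ be the three or four entries of a crossing. Let $I_j$ be the largest dyadic interval that contains $v_j$ and no other entry. The \emph{type} of the crossing consists of its shape and the disjoint intervals $I_j$. The crossings of a given type form the product $\prod_jI_j$, whose measure we call the \emph{volume} of the type.

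A set of crossings of one type is \emph{harmless} if no ordering of it contains $\sigma$. It is \emph{thin} if its points $(a,b)$ avoid $\rho_1$, or its points $(c,d)$ avoid $\rho_2$. All entries are assumed distinct, as they are almost surely.

\begin{lemma}\label{lem:harmless}
If $\kappa=1$, a harmless set has at most $9k+1$ elements. If $\kappa=2$, a harmless set of size $h$ has a thin subset of size at least $\lfloor h/2\rfloor$.
\end{lemma}

\begin{proof}
Let $\kappa=1$ and take $9k+2$ crossings of one type. Set aside the $k$ smallest and the $k$ largest in each coordinate. At least $k+2$ remain. Use two of these for the rising and the falling block; if there is a shared entry, use those in which it is smallest and largest, respectively. The four resulting values satisfy $a<c<b<d$. Each of the five intervals that they determine contains entries of at least $k$ other crossings. So the one-letter blocks can be supplied by distinct crossings, and some ordering contains $\sigma$.

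Let $\kappa=2$. Divide the set into two halves, according to the size of the shared entry if there is one. If the ascents of the lower half contain $\rho_1$ and the descents of the upper half contain $\rho_2$, then these copies satisfy \eqref{eq:stag}, and some ordering contains $\sigma=\hat\sigma$. So one half is thin.
\end{proof}

The next proof uses the principle that a family of orderings with no large shattered set is small; compare~\cite{CK1}.

\begin{lemma}\label{lem:onetype}
A sequence of $s$ independent uniform crossings of a given type avoids $\sigma$ with probability at most $s^{-s/\kappa+o(s)}$, uniformly over all types.
\end{lemma}

\begin{proof}
Let $s$ be large, $R=\lceil\ln s\rceil$ and $s_0=s^{1-1/\kappa}R^{k+3}$. Form a tree of intervals with root $[s]$ by dividing every interval of more than $s_0$ elements into $R$ nearly equal ones. Its depth is $O(\ln s/\ln R)$.

If $\kappa=2$, repeatedly delete a thin set of at least $|J|/R^{k+2}$ crossings with positions in an internal node $J$, for as long as this is possible. If $\kappa=1$, delete nothing. At most $R^{k+2}$ sets are deleted for each node. So there are $(\ln s)^{O(s)}=s^{o(s)}$ possibilities for the positions of the deleted sets. Fix them, and let $u$ be the number of deleted positions.

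The coordinates of a uniform crossing of a given type are independent. By Theorem~\ref{th:MT}, a given set of $h$ of our crossings is therefore thin with probability at most $2c^h/h!$. Each deleted set has $h\ge\sqrt s$ and $\kappa=2$. Hence all the prescribed sets are thin with probability at most $e^{O(s)}s^{-u/\kappa}$.

The other $s-u$ crossings are independent of these. Condition on the unordered set that they form. Call an assignment of them to the remaining positions \emph{admissible} if it avoids $\sigma$ and permits no further deletion. We count admissible assignments by descending the tree.

Suppose that we know the set $Y$ of crossings assigned to an internal node $J$. Let $\F$ be the family of maps $Y\to[R]$ that describe their distribution among the children of $J$, over all admissible assignments consistent with the earlier choices. Suppose that $\F$ shatters a set of size at least $|J|/R$. Then it shatters a set $Z$ of size at least $|J|/R^{k+1}$ on which all the sets $C_y$ coincide. Any $k$ or fewer elements of $Z$ appear in any prescribed order in some admissible assignment, so $Z$ is harmless. By Lemma~\ref{lem:harmless}, this is impossible if $\kappa=1$, and permits a further deletion if $\kappa=2$. Lemma~\ref{lem:sauer} now gives
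$$|\F|\le(2k)^{|J|}R^{k|J|/R}\le(4k)^{|J|}.$$

Multiplying over the internal nodes gives $s^{o(s)}$ distributions among the leaves. Each can be completed in at most $s_0^{s-u}$ ways. Since $(s-u)!\ge s^{s-u}e^{-s}$, a uniform assignment is admissible with probability at most $s^{-(s-u)/\kappa+o(s)}$. The product of the two probabilities gives the result.
\end{proof}

Given $m$ shapes, take $m$ independent uniform points of $[0,1)^3$ or $[0,1)^4$, as appropriate. Consider the probability that they are the entry vectors $(v_j)$ of crossings of these shapes, and that the resulting sequence avoids $\sigma$. Let $q_m$ be the maximum of this probability over all choices of shapes.

\begin{lemma}\label{lem:q}
For every $0<\gamma<1/\kappa$ we have $q_m\le e^{O(m)}m!^{-\gamma}$.
\end{lemma}

\begin{proof}
Let $V_g$ be the volume of the type $g$. We first show that $\sum_gV_g^\theta<\infty$ for $\theta>1/2$. The dyadic sibling of each $I_j$ contains some $I_i$. Either $I_i$ is shorter than $I_j$, in which case $I_j$ is determined by $I_i$ and its own length, or $I_i$ and $I_j$ are siblings. A pair of siblings of length $\eta$ has at most $1/\eta$ locations. So there are $O(\prod_j\eta_j^{-1/2})$ types with given lengths $\eta_j$. The sum of $\prod_j\eta_j^{\theta-1/2}$ over all dyadic lengths converges, which proves the claim.

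By Lemma~\ref{lem:onetype} there is a constant $K$ such that $s$ crossings of one type avoid $\sigma$ with probability at most $K^ss!^{-\gamma}$, for all $s$. Put $\theta=1/(1+\gamma)>1/2$. Summing over the numbers $s_g$ of crossings of each type, we get
\begin{align*}
q_m&\le K^m\sum_{(s_g)}\frac{m!}{\prod_gs_g!}\prod_g\frac{V_g^{s_g}}{s_g!^\gamma}
=\frac{K^m}{m!^\gamma}\sum_{(s_g)}\Big(\frac{m!}{\prod_gs_g!}\prod_gV_g^{\theta s_g}\Big)^{1+\gamma}\\
&\le\frac{K^m}{m!^\gamma}\Big(\sum_gV_g^\theta\Big)^{(1+\gamma)m}.\qedhere
\end{align*}
\end{proof}

\subsection{The upper bound}
\begin{proof}[Proof of Proposition~\ref{prop:stag}]
Take $S=\lfloor n^{1/(6k)}\rfloor$, $M=S^2$ and $\Lambda=\lceil\ln^2n\rceil$. Suppose that $x$ avoids $\sigma$. Cut each good window into \emph{segments} from left to right. A segment ends as soon as its steps contain a crossing, or its length reaches $\Lambda$, or the window ends. Choose one crossing in each segment that has one.

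Let $m$ be the number of chosen crossings, and let $L_1,\dots,L_\ell$ be the lengths of the segments. Then $\ell-m=O(n/\ln^2n)$. By Lemma~\ref{lem:trace}, their total length is $n'=n-O(n^{5/6})$.

We take a union bound over the list of traces, the segments, and the positions of the chosen crossings. Fix these data. In each segment, \emph{pin} the last entry and the entries of the chosen crossing, if there is one. The chosen crossings must form a sequence avoiding $\sigma$. This event depends only on pinned entries and has probability at most $q_m$.

Now condition on all pinned entries, so that different segments are independent. A segment of length $L$ must be allowed by its trace, and its first $L-1$ entries must have no crossing. We claim that this has conditional probability at most $\Lambda^{O(1)}/L!$.

Let $Y$ be the unordered set of unpinned entries of the segment, so that $|Y|\ge L-5$. Choose a maximal collection of disjoint close pairs in $Y$, in the sense of Lemma~\ref{lem:close}, and let $\nu$ be their number. Among the first $L-1$ entries, \emph{mark} the pinned ones and those in these pairs. No two unmarked entries are close. There are at most $L^{4\nu+8}$ ways to specify all the steps among the first $L-1$ entries that have a marked end.

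Given a specification that comes from a valid ordering, form a digraph on these $L-1$ entries. Its edges are the specified steps, together with all allowed steps between unmarked entries that form no crossing with a specified step. By Lemma~\ref{lem:close}, this digraph has no crossing. Every valid ordering with this specification is a Hamiltonian path in it, so by Lemma~\ref{lem:acyclic} there is only one. Thus at most $L^{4\nu+8}$ of the $|Y|!$ orderings of $Y$ are valid. Since $\Pr(\nu\ge j)\le(O(L^2/S))^j$ and $L^6/S\to0$, the expectation of $L^{4\nu}$ is bounded. This proves the claim.

Each segment has at most $\Lambda^2+1$ possibilities for the position or absence of its crossing. Also, the sum of $\prod_i1/L_i!$ over all compositions of $n'$ into $\ell$ parts is at most $\ell^{n'}/n'!$. Writing $\ell=\mu n/\ln n$, we obtain
$$p_n(\sigma)\le e^{o(n)}\max\ \Lambda^{O(\ell)}\,q_m\Big(\frac{e\mu}{\ln n}\Big)^{n'},$$
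where the maximum is over the possible values of $m$, $\ell$ and $n'$.

The terms with $\mu\le1/e$ are at most $e^{o(n)}(\ln n)^{-n}$. If $\mu>1/e$, then $m\sim\ell$ and $\ln m\sim\ln n$, uniformly. For any $0<\gamma<1/\kappa$, Lemma~\ref{lem:q} then gives $\Lambda^{O(\ell)}q_m\le e^{-(\gamma-o(1))\mu n}$. The maximum of $e\mu e^{-\gamma\mu}$ over $\mu>0$ is $1/\gamma$. Hence $p_n(\sigma)\le e^{o(n)}(\gamma\ln n)^{-n}$, and we let $\gamma$ tend to $1/\kappa$.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\section{The constant $w$ and the pattern $12\mn34$}\label{sec:w}

Suppose that $\sigma$ has a long block. Delete its one-letter blocks, relabel the remaining letters, and arrange the remaining blocks in all possible orders. Let $\sigma^\circ$ be the resulting set of patterns.

\begin{theorem}\label{th:w}
We have $w(\sigma)=w(\sigma^\circ)$. In particular, if $\sigma$ has exactly one long block, then $w(\sigma)$ equals the constant of that block regarded as a consecutive pattern.
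\end{theorem}

The special cases $1\mn\tau$ and $1\mn\tau\mn k$, with $\tau$ consecutive, appear in~\cite{E}.

\begin{proof}
A sequence that avoids every member of $\sigma^\circ$ avoids $\sigma$, so $w(\sigma)\ge w(\sigma^\circ)$.

For the converse, fix $L$ and $M$, and consider a trace that does not support $\sigma$. Call a cell \emph{occupied} if it appears in the trace. Call a sequence of $L$ entries in occupied cells \emph{spread} if there are at least $k$ occupied cells strictly between the cells of any two entries, below the lowest of these cells, and above the highest. A random sequence lies in occupied cells without being spread with probability $O(kL^2/M)$.

An allowed spread sequence avoids every member of $\sigma^\circ$. Indeed, an occurrence of one of them, together with occupied cells for the one-letter blocks, would show that the trace supports $\sigma$. So a random sequence of length $L$ is allowed with probability at most $p_L(\sigma^\circ)+O(kL^2/M)$.

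The good windows contain $n/L-o(n)$ disjoint factors of length $L$. By Lemma~\ref{lem:trace} and a union bound over the lists of traces,
$$w(\sigma)^L\le p_L(\sigma^\circ)+O(kL^2/M).$$
Let $M\to\infty$, and then $L\to\infty$.
\end{proof}

The numerical data in \cite[Section 5]{E} suggested that $w(12\mn34)$ might be $0$. Theorem~\ref{th:w} gives the value conjectured in~\cite{BCK}. The same constant arises in the work of Ferraz de Andrade, Lundberg and Nagle~\cite{ALN}, who treat the simultaneous avoidance of $21\mn34$ and $34\mn21$.

\begin{corollary}
We have
$$\lim_{n\to\infty}\Big(\frac{\alpha_n(12\mn34)}{n!}\Big)^{1/n}=\frac1{\ln4}.$$
\end{corollary}

\begin{proof}
For $y\in[0,1)$, let $u_n(y)$ be the probability that every ascent of $x$ starts below $y$ and ends above $y$. This happens exactly when each maximal factor lying on one side of $y$ is decreasing. With $f=e^{yz}-1$ and $g=e^{(1-y)z}-1$, we therefore have
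$$\sum_{n\ge0}u_n(y)z^n=\frac{(1+f)(1+g)}{1-fg}.$$
For $y=1/2$ this equals $e^{z/2}/(2-e^{z/2})$, whose radius of convergence is $\ln4$. Since $p_n(12\mn34)\ge u_n(1/2)$, the limit is at least $1/\ln4$.

Now fix $0<z<\ln4$. By convexity, $fg\le(e^{z/2}-1)^2<1$, so $u_n(y)=O(z^{-n})$ uniformly in $y$. If $x$ avoids both $12\mn34$ and $34\mn12$, then the closed intervals spanned by its ascents intersect pairwise. Hence they all contain some entry $x_j$. Conditioning on $x_j$, we bound the probability of this by
$$\sum_{j=1}^n\int_0^1u_{j-1}(y)\,u_{n-j}(y)\,dy=O(nz^{-n}).$$
Theorem~\ref{th:w} gives $w(12\mn34)\le1/z$, and we let $z$ tend to $\ln4$.
\end{proof}

\section{Other questions}\label{sec:open}

Theorem~\ref{th:main} does not evaluate the constants in cases (i) and (iv). In case (i) this problem includes the computation of all Stanley--Wilf limits. Our proof gives a very large bound, and it would be interesting to know whether the limit is always $2^{O(k)}$. In case (iv), Theorem~\ref{th:w} reduces the problem to the long blocks, but we do not know the smallest possible value of $w(\sigma)$.

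Our results determine $\alpha_n(\sigma)$ only up to a factor $e^{o(n)}$. In case (ii) they give $\alpha_n(\sigma)=\B_n\,e^{o(n)}$, and in case (iii) they give $\alpha_n(\sigma)=2^n\B_n\,e^{o(n)}$. The order of these error terms remains open, and we have not addressed the stretched exponential factor predicted in~\cite{BCK} for $12\mn34$.

\begin{thebibliography}{99}

\bibitem{A} R. Arratia, On the Stanley--Wilf conjecture for the number of permutations avoiding a given pattern, {\it Electron. J. Combin.} 6 (1999), N1.

\bibitem{BS} E. Babson and E. Steingr\'{\i}msson, Generalized permutation patterns and a classification of the Mahonian statistics, {\it S\'em. Lothar. Combin.} 44 (2000), B44b.

\bibitem{BB} N. Beaton and N. Britt, 23-1-4 avoiding permutations and the powered Catalan numbers, arXiv:2612.16039.

\bibitem{BCK} D. Bevan, G.-S. Cheon and S. Kitaev, On naturally labelled posets and permutations avoiding 12-34, arXiv:2311.08023.

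\bibitem{BCH} J. Boretsky, A. Cornejo, R. Hodges, P. Horn, N. Lesnevich and T. McAllister, Comparability in Bruhat orders, arXiv:2601.21158.

\bibitem{BGRR} M. Bouvel, V. Guerrini, A. Rechnitzer and S. Rinaldi, Semi-Baxter and strong-Baxter: two relatives of the Baxter sequence, {\it SIAM J. Discrete Math.} 32 (2018); arXiv:1702.04529.

\bibitem{CK1} J. Cibulka and J. Kyn\v{c}l, Tight bounds on the maximum size of a set of permutations with bounded VC-dimension, {\it J. Combin. Theory Ser. A} 119 (2012), 1461--1478.

\bibitem{CK2} J. Cibulka and J. Kyn\v{c}l, Better upper bounds on the F\"uredi--Hajnal limits of permutations, {\it Proc. SODA 2017}.

\bibitem{C} A. Claesson, Generalized pattern avoidance, {\it European J. Combin.} 22 (2001), 961--971.

\bibitem{DSS} A. Daniely, M. Schapira and G. Shahaf, Inapproximability of truthful mechanisms via generalizations of the VC dimension, {\it Proc. STOC 2015}.

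\bibitem{EKP} R. Ehrenborg, S. Kitaev and P. Perry, A spectral approach to consecutive pattern-avoiding permutations, {\it J. Comb.} 2 (2011), 305--353.

\bibitem{E} S. Elizalde, Asymptotic enumeration of permutations avoiding generalized patterns, {\it Adv. in Appl. Math.} 36 (2006), 138--155; arXiv:math/0505254.

\bibitem{ALN} R. Ferraz de Andrade, E. Lundberg and B. Nagle, Asymptotics of the extremal excedance set statistic, arXiv:1403.0691.

\bibitem{K} M. Klazar, The F\"uredi--Hajnal conjecture implies the Stanley--Wilf conjecture, {\it Formal Power Series and Algebraic Combinatorics}, Springer, 2000, 250--255.

\bibitem{MT} A. Marcus and G. Tardos, Excluded permutation matrices and the Stanley--Wilf conjecture, {\it J. Combin. Theory Ser. A} 107 (2004), 153--160.

\bibitem{St} E. Steingr\'{\i}msson, Generalized permutation patterns --- a short survey, arXiv:0801.2412.

\bibitem{St2} E. Steingr\'{\i}msson, Some open problems on permutation patterns, arXiv:1210.7320.

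\end{thebibliography}

\end{document}
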